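\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,tikz}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\KK{{\mathbb K}}
\newcommand\cR{{\check R}}
\newcommand\vf{\vec f}
\newcommand\vg{\vec g}
\newcommand\vh{\vec h}
\newcommand\vu{\vec u}
\newcommand\vv{\vec v}
\newcommand\vw{\vec w}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\Kloc{K^{\mathrm{loc}}_{\hat T}(T^*(P_-\backslash G))}
\newcommand\defn[1]{\textbf{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Schubert puzzles and extremal weights]{Schubert puzzles and extremal weights:\\
a short proof of the rule for motivic Segre classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
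Knutson and Zinn-Justin showed that puzzles, built from $R$-matrices of types
$A_2,D_4,E_6,E_8$, compute products of motivic Segre classes on $d$-step flag
varieties for $d=1,2,3,4$. Their proof uses Nakajima quiver varieties, explicit
formul\ae\ for the four $R$-matrices, and a separate combinatorial argument at
$d=4$. We prove the same theorem, in equivariant $K$-theory, without any of
these. The $R$-matrix entries that matter are found by moving pairs of extremal
weights with simple reflections, and the combinatorics reduces to an inequality
between partial sums. Once the weights are listed, the proof is the same for all
four values of $d$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Puzzles and motivic Segre classes}
The puzzle rule of \cite{KT} for the equivariant cohomology of Grassmannians was
explained in \cite{ZJ09} by the Yang--Baxter equation. In \cite{KZJ1,KZJ2},
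Knutson and Zinn-Justin carried this explanation to $d$-step flag varieties
$P_-\backslash G$. For $d\le4$ they attach to three strings $\lambda,\mu,\nu$ a
sum $c^{\lambda\mu}_\nu$ over puzzles, which is a matrix entry of an intertwiner
for a quantized loop algebra of rank $2d$. The main theorem of \cite{KZJ2}
(theorem~3.8 there; we use the numbering of the arXiv version) says that the
motivic Segre classes satisfy
\[
S^\lambda S^\mu=\sum_\nu c^{\lambda\mu}_\nu\,S^\nu
\qquad\text{in }\Kloc .
\]

The plan of their proof is to restrict to a fixed point $\sigma$, slide a wiring
diagram of $\sigma$ through the puzzle, and observe that a puzzle whose bottom
string is weakly increasing has only one filling. Most of the work goes into
three supporting statements.
\begin{enumerate}
\item On the boundary labels, three $R$-matrices of rank $2d$ restrict to the
$R$-matrix of type $A_d$. This is proved in \cite[\S7]{KZJ2} from the action of
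the quantized loop algebra on the $K$-theory of quiver varieties, reflection
isomorphisms between these varieties, and $K$-theoretic stable envelopes.
\item The pieces in the one filling have fugacity $1$. This is
\cite[lemma~3.9]{KZJ2}. It rests on a calculation, omitted there, with the explicit
$R$-matrices. The largest has size $249^2\times249^2$ and is the subject of
\cite{ZJ20}.
\item There are no other fillings. This is proved in
\cite[proposition~3.6 and lemma~3.7]{KZJ2} one rhombus at a time. At $d=4$ the
rhombi are not locally forced, and extra labels have to be followed up each column
and then excluded on the way back down.
\end{enumerate}

\subsection{Our main results}
We keep this plan, and give short proofs of (1)--(3) that are uniform in $d$. The
outcome is a proof of the full theorem (theorem~\ref{thm:main} below).

Both (1) and (2) come from one observation, lemma~\ref{lem:move}. If no wall of a
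given simple root strictly separates two extremal weights, then reflecting both
in that root does not change the corresponding $R$-matrix entries. For (1), we
move a pair of boundary weights until their difference is a simple root, and
again until it is the highest root. Each position gives one linear condition on a
$2\times2$ matrix, and the two conditions determine it. For (2), we move the
rhombus in question to the one that is normalized to have fugacity $1$. For (3),
we apply weight conservation to everything on one side of a straight cut. This
gives an equation between a number $\le0$ and a number $\ge0$.

Several ideas here have precedents. Transporting extremal vectors by divided
powers is standard (see e.g.\ \cite{Kas}), and finding an $R$-matrix from its
linear intertwining equations goes back to \cite{Jim}. A footnote to
\cite[lemma~3.2]{KZJ2} sketches an algebraic route to (1) through Drinfeld currents
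and the braid group action. The Weyl group is also invoked there towards (2), but
found to give only part of it. Summing weights around a region is the ``Green's
theorem'' of \cite{KZJ1}, and it is noted in \cite[lemma~7.3]{KZJ2} that the
boundary weights form a face of the weight polytope.

No lemma of \cite{KZJ1,KZJ2} is assumed. We use localization to fixed points, the
classical identities for the type $A$ $R$-matrix, and three general facts about
quantized loop algebras, stated in \S\ref{ssec:rep}. The triangular piece $U$ is
needed to state the theorem at all. Its existence is a case of Dorey's rule, and we
need no formula for it.

\subsection{Plan of the paper}
In \S\ref{sec:segre} we recall the motivic Segre classes. In \S\ref{sec:puzzle} we
list the weights, prove (1) and (2) in \S\ref{ssec:R}, and prove (3) and the
theorem in \S\ref{ssec:main}. Appendix~\ref{app:U} checks that $U$ can be
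normalized as its definition requires.

\section{Motivic Segre classes}\label{sec:segre}

\subsection{Geometric setup}
Let $G=GL_n(\CC)$, and let $P_-$ be the block lower triangular subgroup with
blocks of sizes $p_0,\ldots,p_d$. A \defn{string} is a word of length $n$ in the
letters $0,\ldots,d$, and its \defn{content} records how often each letter occurs.
All strings will have the content of the weakly increasing string
$\omega=0^{p_0}\cdots d^{p_d}$.

The torus $\hat T=T\times\CC^\times$ acts on $T^*(P_-\backslash G)$, with
equivariant parameters $z_1,\ldots,z_n$ and $q^{-2}$. The base ring of the
localized $K$-theory $\Kloc$ is a subring of $\KK=\CC(q,z_1,\ldots,z_n)$. Classes
are written as functions of Chern roots $x_1,\ldots,x_n$. Restriction $|_\sigma$ to
the fixed point represented by $\sigma\in\mathcal S_n$ is the substitution
$x_k=z_{\sigma^{-1}(k)}$. By the localization theorem a class is determined by its
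restrictions, so we may compute in $\KK$.

\subsection{The single-number $R$-matrix}
Let $V^A(z)$ be a space with basis $e_0,\ldots,e_d$, carrying a spectral parameter
$z$. Put $\zeta=z''/z'$. The operator
$\cR:V^A(z')\otimes V^A(z'')\to V^A(z'')\otimes V^A(z')$ fixes each
$e_i\otimes e_i$, and for $i<j$ is given by
\begin{equation}\label{eq:R}
\begin{aligned}
(1-q^2\zeta)\,\cR(e_i\otimes e_j)&=(1-q^2)\,e_i\otimes e_j+q(1-\zeta)\,e_j\otimes e_i,\\
(1-q^2\zeta)\,\cR(e_j\otimes e_i)&=q(1-\zeta)\,e_i\otimes e_j+(1-q^2)\zeta\,e_j\otimes e_i.
\end{aligned}
\end{equation}
Taking two independent linear combinations, we see that \eqref{eq:R} is equivalent to
\begin{equation}\label{eq:Rtwo}
\begin{aligned}
\cR(e_i\otimes e_j+q\,e_j\otimes e_i)&=e_i\otimes e_j+q\,e_j\otimes e_i,\\
\cR(q\zeta\,e_i\otimes e_j+e_j\otimes e_i)&=q\,e_i\otimes e_j+\zeta\,e_j\otimes e_i.
\end{aligned}
\end{equation}
This is the $R$-matrix of type $A_d$ \cite{Jim}. It satisfies the Yang--Baxter
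equation, $\cR(\zeta)\cR(\zeta^{-1})=1$, and $\cR(1)=1$. By the first two
identities, the product $\cR_\pi$ of $R$-matrices along a wiring diagram depends
only on the permutation $\pi$ of the tensor factors that the diagram performs.

\subsection{The classes and their restrictions}
Write $e_\lambda=e_{\lambda_1}\otimes\cdots\otimes e_{\lambda_n}$, and use a star
for dual basis vectors. Let $\cR_{\mathrm{grid}}$ be the $n\times n$ grid of
$R$-matrices that takes $2n$ factors with parameters
$(z_1,\ldots,z_n,x_1,\ldots,x_n)$ to the order $(x_1,\ldots,x_n,z_1,\ldots,z_n)$.
As in \cite[\S2]{KZJ2}, the \defn{motivic Segre class} of $\lambda$ is
\[
S^\lambda:=\big\langle e_\omega^*\otimes(e_d^*)^{\otimes n},\
\cR_{\mathrm{grid}}(e_\lambda\otimes e_d^{\otimes n})\big\rangle .
\]
Let $\cR_\sigma$ take $n$ factors with parameters $(z_1,\ldots,z_n)$ to the order
$(z_{\sigma^{-1}(1)},\ldots,z_{\sigma^{-1}(n)})$. The next formula is
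\cite[lemma~2.4]{KZJ2}; we include a proof.

\begin{lem}\label{lem:restrict}
$S^\lambda|_\sigma=\pair{e_\omega^*}{\cR_\sigma e_\lambda}$.
\end{lem}

\begin{proof}
If $\pi$ transposes two factors with equal parameters, then $\cR_\pi$ is conjugate
to $\cR(1)=1$. Hence for any $\pi$, the operator $\cR_\pi$ depends only on the
initial and final lists of parameters. At $x_k=z_{\sigma^{-1}(k)}$, where no
$R$-matrix has a pole, this gives
$\cR_{\mathrm{grid}}=\cR_\sigma\otimes\cR_\sigma^{-1}$. The second factor fixes
$e_d^{\otimes n}$.
\end{proof}

\section{The puzzle rule}\label{sec:puzzle}

\subsection{The representation theory}\label{ssec:rep}
For each $d$ we need a simply-laced Dynkin diagram $X_{2d}$, and three fundamental
representations $V_1,V_2,V_3$ of its quantized loop algebra. Their highest weights
are as follows.
\[
\begin{array}{c|c|l|ccc}
d&X_{2d}&\text{nodes}&V_1&V_2&V_3\\ \hline
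1&A_2&1-1'&\varpi_1&\varpi_1&\varpi_{1'}\\
2&D_4&2-1-1',\quad 2'\text{ joined to }1&\varpi_2&\varpi_{1'}&\varpi_{2'}\\
3&E_6&3-2-1-1'-3',\quad 2'\text{ joined to }1&\varpi_3&\varpi_3&\varpi_{3'}\\
4&E_8&4-3-2-1-1'-2'-3',\quad 4'\text{ joined to }1'&\varpi_4&\varpi_4&\varpi_4
\end{array}
\]
We write $\alpha_k,\varpi_k,s_k$ for the simple roots, fundamental weights and
simple reflections. Roots have squared length $2$, the highest root is $\theta$,
and $\alpha_0=-\theta$. Over the finite quantum group, the $V_a$ are minuscule for
$d\le3$, and adjoint plus trivial for $d=4$.

The quantized loop algebra is generated over $\CC(q)$ by $E_k,F_k,K_k^{\pm1}$,
where $k$ is a node or $0$. The element $K_k$ acts in weight $\vu$ by
$q^{\pair{\vu}{\alpha_k}}$, and the coproduct is\footnote{This is the coproduct
for which \eqref{eq:R} is an intertwiner. Appendix~A of the arXiv version of
\cite{KZJ2} writes the two tensor factors in the opposite order.}
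\[
\Delta E_k=E_k\otimes1+K_k\otimes E_k,\qquad
\Delta F_k=F_k\otimes K_k^{-1}+1\otimes F_k,\qquad
\Delta K_k=K_k\otimes K_k .
\]
Given a representation $V$, we obtain $V(z)$ by multiplying $E_0$ by $z^{-1}$ and
$F_0$ by $z$. We use the following general facts.
\begin{itemize}
\item[(F1)] The weights of a fundamental representation differ from its highest
weight $\varpi$ by elements of the root lattice, and are no longer than $\varpi$.
The \defn{extremal} weights, those in the Weyl orbit of $\varpi$, have multiplicity
one.
\item[(F2)] A tensor product of fundamental representations whose spectral
parameters are independent variables is absolutely irreducible \cite{Cha,Kas}.
\item[(F3)] For finite-dimensional weight representations $A$ and $B$, the
universal $R$-matrix gives an isomorphism
$A(z')\otimes B(z'')\to B(z'')\otimes A(z')$. Its entries are power series, over
$\overline{\CC(q)}$, in the ratio of the parameters. It is natural in $A$ and $B$,
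and crossing a tensor product is the same as crossing its factors one at a time.
Its constant term is a braiding of the finite quantum group, so is the flip
composed with a triangular matrix having powers of $q$ on the diagonal.
See \cite{Dri,FR}, and \cite[\S2]{KKOP} for a summary.
\end{itemize}

\subsection{The single-number weights}
The letter $i$ stands for a weight $\vf_i$ of $V_1$, a weight $\vg_i$ of $V_2$, and
a weight $\vh_i$ of $V_3$. We transcribe these from \cite[figures~1--4]{KZJ2};
in that paper they are called $\vf_i$, $\tau^2\vf_i$, $-\tau\vf_i$. For every $d$,
\[
\vf_i=\varpi_d-\alpha_d-\cdots-\alpha_{i+1},\qquad \vh_i=\vf_i+\vg_i .
\]
Here are the $\vg_i$ and their differences $\gamma_i=\vg_i-\vg_{i-1}$. Only the rows
$i\le d$ are used, and $\alpha_{k\,l\cdots}$ means $\alpha_k+\alpha_l+\cdots$.
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{d\le3}&\multicolumn{2}{c}{d=4}\\
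i&\vg_i&\gamma_i&\vg_i&\gamma_i\\ \hline
0&\vg_1-\alpha_{1'}&&\varpi_{4'}-\varpi_{2'}&\\
1&\varpi_{1'}-\varpi_1&\alpha_{1'}
 &\varpi_{1'}-\varpi_{2'}+\varpi_{3'}-\varpi_1&\alpha_{1'\,2'\,3'}\\
2&\varpi_{2'}-\varpi_2&\alpha_{1\,2'}
 &\varpi_{4'}-\varpi_2&\alpha_{1\,1'\,2'\,4'}\\
3&\varpi_{3'}-\varpi_3&\alpha_{2\,1\,1'\,3'}
 &\varpi_{1'}-\varpi_{2'}-\varpi_3&\alpha_{2\,1\,1'}\\
4&&
 &\varpi_{3'}+\varpi_{4'}-\varpi_{2'}-\varpi_4&\alpha_{3\,2\,1\,1'\,2'\,3'\,4'}
\end{array}
\]
The proof of the theorem uses this table only through the next lemma. We write
$[P]$ for $1$ or $0$ according as $P$ is true or false.

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item There is a constant $c$ such that $\pair{\vf_j}{\vg_i}=c+[i>j]$.
\item If $(\vu_i)$ is one of the families $(\vf_i),(\vg_i),(\vh_i)$, then the
$\vu_i$ are extremal weights of the corresponding $V_a$, and $\vu_j-\vu_i$ is a
positive root for $i<j$.
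\end{enumerate}
\end{lem}

\begin{proof}
For $0\le i\le d$ and $1\le j\le d$ we read off
\[
\pair{\varpi_d}{\gamma_j}=0,\qquad
\pair{\vg_i}{\alpha_j}=-[i=j],\qquad
\pair{\vg_i}{\gamma_j}=[i=j]-[i=j-1].
\]
The first two equations give (1). By the third, the $\vg_i$ have equal lengths and
$|\vg_j-\vg_i|^2=2$ for $i<j$. The same holds for the $\vf_i$. By (1) it then holds
for the $\vh_i$, since $|\vh_j-\vh_i|^2=2+2-2$. So each $\vu_j-\vu_i$ is a sum of
simple roots of total squared length $2$, that is, a positive root, and the
reflection in it exchanges $\vu_i$ and $\vu_j$.

It remains to see that $\vg_d$ and $\vh_d$ are extremal. For $d=1,2,3$, the weight
$\vh_d$ is highest, and $\vg_d$ is respectively $s_1\varpi_1$,
$s_2s_1s_{1'}\varpi_{1'}$, $s_3s_2s_1s_{2'}s_{1'}s_1s_2s_3\varpi_3$. For $d=4$,
$\vg_4=-\alpha_{4\,3\,2\,1\,1'\,2'}$ is a root whose scalar product with
$\vf_4=\theta$ is $-1$, so $\vh_4$ is a root too.
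\end{proof}

Choose nonzero vectors $e_{1,i},e_{2,i},e_{3,i}$ of weights $\vf_i,\vg_i,\vh_i$ in
$V_1,V_2,V_3$, and put $e_{a,\lambda}=\bigotimes_k e_{a,\lambda_k}$.

\begin{lem}\label{lem:face}
Let $(\vu_i)$ be the family belonging to $V_a$.
\begin{enumerate}
\item Among the weights of $V_a$, the linear form $\pair{\cdot}{\sum_i\vu_i}$
attains its maximum exactly at $\vu_0,\ldots,\vu_d$.
\item The weight space of $V_a^{\otimes n}$ containing $e_{a,\omega}$ is spanned by
the $e_{a,\nu}$, where $\nu$ has the content of $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\vw\ne\vu_i$ is a weight of $V_a$, then $\pair{\vu_i-\vw}{\vu_i}$ is a positive
integer, by (F1) and Cauchy--Schwarz. It equals $1$ if $\vw$ is in the family. So
with $N=|\vu_0|^2-1$, every weight $\vw$ satisfies
\[
\pair{\vw}{\vu_i}\le N+[\vw=\vu_i],
\]
with equality when $\vw$ is in the family. Summing over $i$ gives (1). For (2),
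suppose that $\sum_k\vw_k=\sum_k\vu_{\omega_k}$. Pairing with $\vu_i$ shows that at
least $p_i$ of the $\vw_k$ are equal to $\vu_i$, and $\sum_i p_i=n$.
\end{proof}

\subsection{The $R$-matrices}\label{ssec:R}
By (F2) and (F3) there is, up to a scalar, a unique nonzero intertwiner
\[
\cR_{a,b}:\ V_a(z')\otimes V_b(z'')\to V_b(z'')\otimes V_a(z').
\]
It is invertible, and as the solution of a linear system it can be taken rational
in $z''/z'$. The coefficient of $e_{b,0}\otimes e_{a,0}$ in
$\cR_{a,b}(e_{a,0}\otimes e_{b,0})$ is nonzero by (F3). Following \cite{KZJ2}, we
normalize it to be $1$. The entries of $\cR_{1,2}$ are the fugacities of the
rhombi. Those of the triangles are the entries of an intertwiner
\begin{equation}\label{eq:U}
U:\ M:=V_1(\kappa^{-1})\otimes V_2(\kappa)\to V_3,
\qquad U(e_{1,0}\otimes e_{2,0})=e_{3,0}
\end{equation}
(see appendix~\ref{app:U}). The same matrix intertwines $M(z)$ and $V_3(z)$. With
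spectral parameters normalized as in \cite{KZJ2}, one has
$\kappa=q^{-1},q^{-2},q^{-4},q^{-10}$ for $d=1,2,3,4$, but this value plays no part
in the proof.

Let $\vu,\vv$ be extremal weights of $V_a,V_b$, with weight vectors
$e_{\vu},e_{\vv}$. Denote by $r(\vu,\vv)$ the coefficient of
$e_{\vv}\otimes e_{\vu}$ in $\cR_{a,b}(e_{\vu}\otimes e_{\vv})$. If $a=b$, denote by
$r'(\vu,\vv)$ the coefficient of $e_{\vu}\otimes e_{\vv}$. Neither depends on the
scaling of the weight vectors. A \defn{move} is a replacement
\[
(\vu,\vv)\longmapsto(s_k\vu,s_k\vv),\qquad\text{where $k\ne0$ and }\
\pair{\vu}{\alpha_k}\pair{\vv}{\alpha_k}\ge0 .
\]

\begin{lem}\label{lem:move}
A move changes neither $r$ nor $r'$. For $(a,b)=(1,2)$, it does not change whether
$U(e_{\vu}\otimes e_{\vv})$ vanishes.
\end{lem}

\begin{proof}
Reversing the move if necessary, assume that $m=\pair{\vu}{\alpha_k}$ and
$m'=\pair{\vv}{\alpha_k}$ are $\ge0$. By (F1), the weights of $V_a$ in
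$\vu+\ZZ\alpha_k$ lie on the segment from $\vu$ to $s_k\vu=\vu-m\alpha_k$, and
similarly for $\vv$. So we may take $e_{s_k\vu}=F_k^{(m)}e_{\vu}$ and
$e_{s_k\vv}=F_k^{(m')}e_{\vv}$, where $F_k^{(m)}=F_k^m/[m]_q!$.

By the $q$-binomial formula, $F:=F_k^{(m+m')}$ acts on $V_a\otimes V_b$ as
\[
\sum_{t+t'=m+m'}q^{tt'}\,F_k^{(t)}\otimes F_k^{(t')}K_k^{-t}.
\]
A term with $t>m$ or $t'>m'$ kills $e_{\vu}\otimes e_{\vv}$, and its image has no
component along $e_{s_k\vu}\otimes e_{s_k\vv}$. This leaves the term
$(t,t')=(m,m')$, in which the powers of $q$ cancel. Therefore
\begin{itemize}
\item $F(e_{\vu}\otimes e_{\vv})=e_{s_k\vu}\otimes e_{s_k\vv}$, and
\item for any vector $\xi$, the coefficient of $e_{s_k\vu}\otimes e_{s_k\vv}$ in
$F\xi$ equals that of $e_{\vu}\otimes e_{\vv}$ in $\xi$.
\end{itemize}
The same holds with the two factors exchanged. Since $\cR_{a,b}$ commutes with $F$,
the first claim follows. So does the second, since $U$ commutes with $F$, and $F$ is
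injective on vectors of $\mathfrak{sl}_2$-weight $m+m'$.
\end{proof}

\begin{lem}\label{lem:single}
For $a=1,2,3$, the operator $\cR_{a,a}$ acts on the vectors
$e_{a,i}\otimes e_{a,j}$ as the single-number $R$-matrix acts on the
$e_i\otimes e_j$.
\end{lem}

\begin{proof}
By lemma~\ref{lem:face}(2) with $n=2$, the vectors $e_{a,i}\otimes e_{a,j}$ and
$e_{a,j}\otimes e_{a,i}$ span a weight space. So we have to find a $1\times1$ block
for $i=j$ and a $2\times2$ block for $i<j$. Moves preserve the dimension of the
weight space, and by lemma~\ref{lem:move} they preserve the block.

For a pair $(\vv,\vv)$ every simple reflection is a move. Our normalization thus
implies that $\cR_{a,a}$ fixes $e_{\vv}\otimes e_{\vv}$ for every extremal weight
$\vv$.

Now let $\vu,\vv$ be the weights of $e_{a,i},e_{a,j}$ with $i<j$. Then
$\beta=\vv-\vu$ is a positive root and $\pair{\vv}{\beta}=1$. If
$\alpha_k\ne\beta$, then $|\pair{\beta}{\alpha_k}|\le1$, so the integers
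$\pair{\vu}{\alpha_k}$ and $\pair{\vv}{\alpha_k}$ cannot have opposite signs. Hence
$s_k$ is a move, and it keeps $\beta$ positive. By such moves we can lower $\beta$
to a simple root, and we can also raise it to $\theta$.

When $\beta=\alpha_k$, the vector $F_ke_{\vv}$ is a nonzero multiple of $e_{\vu}$.
Applying $F_k$ to the equation
$\cR_{a,a}(e_{\vv}\otimes e_{\vv})=e_{\vv}\otimes e_{\vv}$ gives
\[
\cR_{a,a}(q^{-1}e_{\vu}\otimes e_{\vv}+e_{\vv}\otimes e_{\vu})
=q^{-1}e_{\vu}\otimes e_{\vv}+e_{\vv}\otimes e_{\vu}.
\]
When $\beta=\theta$, the vector $E_0e_{\vv}$ is a nonzero multiple of $e_{\vu}$.
Applying $E_0$ instead gives
\[
\cR_{a,a}\Big(\frac{e_{\vu}\otimes e_{\vv}}{z'}+\frac{e_{\vv}\otimes e_{\vu}}{qz''}\Big)
=\frac{e_{\vu}\otimes e_{\vv}}{z''}+\frac{e_{\vv}\otimes e_{\vu}}{qz'}.
\]
Both are conditions on the same $2\times2$ matrix. Multiplied by $q$ and by $qz''$,
they are the equations \eqref{eq:Rtwo}.
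\end{proof}

\begin{lem}\label{lem:one}
If $i\le j$, then $r(\vf_j,\vg_i)=1$ and $U(e_{1,j}\otimes e_{2,i})\ne0$.
\end{lem}

\begin{proof}
This holds for $i=j=0$ by normalization, so it is enough to connect all these pairs
by moves. We use lemma~\ref{lem:weights}. For $i<k\le d$, the simple root
$\alpha_k=\vf_k-\vf_{k-1}$ is orthogonal to $\vg_i$. So $s_{j+1},\ldots,s_d$ are
moves leading from $(\vf_j,\vg_i)$ to $(\vf_d,\vg_i)$.

Next, the reflection in the root $\vg_d-\vg_i$ (for $i<d$) takes $\vg_i$ to $\vg_d$
and fixes $\vf_d$. As $\vf_d$ is dominant, this reflection is a product of simple
reflections that fix $\vf_d$. Each of these is a move, and we arrive at
$(\vf_d,\vg_d)$.
\end{proof}

By lemma~\ref{lem:one} we can, and do, scale the $e_{3,i}$ so that
\begin{equation}\label{eq:scale}
U(e_{1,i}\otimes e_{2,i})=e_{3,i}\qquad(0\le i\le d).
\end{equation}
In other words, the triangle with three labels $i$ has fugacity $1$, as it does in
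\cite{KZJ2}. Nothing is lost by this choice: \eqref{eq:scale} is the case $n=1$ of
the puzzle rule, so the rule can hold under no other scaling.

\subsection{The main theorem}\label{ssec:main}
Let $X$ be the product of $\binom n2$ matrices $\cR_{1,2}$ that shuffles
\[
\bigotimes_{l=1}^nV_1(\kappa^{-1}z_l)\otimes\bigotimes_{k=1}^nV_2(\kappa z_k)
\qquad\text{into}\qquad M(z_1)\otimes\cdots\otimes M(z_n),
\]
and put
\[
\Phi:=U^{\otimes n}X,\qquad
c^{\lambda\mu}_\nu:=\pair{e_{3,\nu}^*}{\Phi(e_{1,\lambda}\otimes e_{2,\mu})}.
\]
We draw $V_1,V_2,V_3$ as green, red and blue lines, running downwards. The $l$th
green line crosses the $k$th red line when $k<l$, and merges with it when $k=l$.
\begin{center}
\begin{tikzpicture}[x=1.3cm,y=1.05cm]
\foreach \k in {1,2,3,4}{
\draw[very thick,green!70!black] ({\k/2},\k) node[above left=-1mm,black] {$\lambda_{\k}$} -- (\k,0);
\draw[very thick,red!80!black] ({(5+\k)/2},{5-\k}) node[above right=-1mm,black] {$\mu_{\k}$} -- (\k,0);
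\draw[very thick,blue!80!black] (\k,0) -- (\k,-0.5) node[below,black] {$\nu_{\k}$};
\fill (\k,0) circle (1.5pt);
}
\draw[dashed] (2.25,-0.5) -- (3.9,2.8);
\end{tikzpicture}
\end{center}
A \defn{puzzle} labels each edge of this diagram by an element of a weight basis.
Its \defn{fugacity} is the product of the matrix entries at the vertices. (In the
planar dual, the vertices become the usual rhombi and triangles.) Thus
$c^{\lambda\mu}_\nu$ is the sum of the fugacities of the puzzles with boundary
$\lambda,\mu,\nu$, for any choice of bases on the internal edges. A nonzero fugacity
requires weight to be conserved at every vertex.

\begin{prop}\label{prop:frozen}
$c^{\lambda\mu}_\omega=[\lambda=\mu=\omega]$.
\end{prop}

\begin{proof}
Take a puzzle of nonzero fugacity with $\omega$ at the bottom. For $1\le m\le n$, cut
it just to the right of the $m$th red line; the dashed line above shows $m=2$. The
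cut meets the green lines $l>m$, in edges of weights $\vw_l$, say. Weight
conservation to the left of the cut reads
\[
\sum_{l}\vf_{\lambda_l}+\sum_{k\le m}\vg_{\mu_k}
=\sum_{k\le m}(\vf_{\omega_k}+\vg_{\omega_k})+\sum_{l>m}\vw_l .
\]
Replace $\sum_l\vf_{\lambda_l}$ by the equal sum $\sum_l\vf_{\omega_l}$, and pair
with $\vf:=\sum_j\vf_j$. Since $\pair{\vg_i}{\vf}=(d+1)c+i$ by
lemma~\ref{lem:weights}(1), we get
\[
\sum_{l>m}\pair{\vw_l-\vf_{\omega_l}}{\vf}=\sum_{k\le m}(\mu_k-\omega_k).
\]
Each term on the left is $\le0$ by lemma~\ref{lem:face}(1). The right side is
$\ge0$, because $\omega$ is the increasing rearrangement of $\mu$. So both sides
vanish, for every $m$. It follows that $\mu=\omega$, and that the weight of every
green edge is one of the $\vf_j$.

Now cut just to the left of the $m$th green line. This cut meets the red lines
$k<m$, in edges of weights $\vv_k$. We use conservation to the right of the cut, and
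pair with $\vg:=\sum_i\vg_i$. Since $\pair{\vf_j}{\vg}=(d+1)c+d-j$, we get
\[
\sum_{k<m}\pair{\vv_k-\vg_{\omega_k}}{\vg}=\sum_{l\ge m}(\omega_l-\lambda_l).
\]
Again both sides must vanish. So $\lambda=\omega$, and the weight of every red edge
is one of the $\vg_i$.

Conservation at a crossing now has the form $\vf_j+\vg_i=\vf_{j'}+\vg_{i'}$. Pairing
with $\vf$ gives $i=i'$, and hence $j=j'$. So labels are constant along lines, and
only one puzzle remains. Its crossings contribute
$r(\vf_{\omega_l},\vg_{\omega_k})$ with $k<l$, which is $1$ by
lemma~\ref{lem:one}. Its triangles contribute $1$ by \eqref{eq:scale}.
\end{proof}

For $\sigma\in\mathcal S_n$, let $\cR^a_\sigma$ be the product of matrices
$\cR_{a,a}$ along a fixed reduced wiring diagram of $\sigma$. Let $X^\sigma$ and
$\Phi^\sigma$ be $X$ and $\Phi$ with each $z_k$ replaced by $z_{\sigma^{-1}(k)}$. The
next lemma is the sliding argument of \cite{KZJ1,KZJ2}. We need it only up to a
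scalar.

\begin{lem}\label{lem:slide}
There is a scalar $C_\sigma\in\KK$ such that
$\cR^3_\sigma\,\Phi=C_\sigma\,\Phi^\sigma\,(\cR^1_\sigma\otimes\cR^2_\sigma)$.
\end{lem}

\begin{proof}
Write $\sim$ for proportionality of nonzero matrices. Let $\cR^M$ be the product of
four matrices $\cR_{a,b}$ that exchanges $M(z')$ and $M(z'')$. By (F3), $\cR^M$ and
$\cR_{3,3}$ are multiples of the universal $R$-matrix, and naturality gives
$\cR_{3,3}(U\otimes U)\sim(U\otimes U)\cR^M$. Using this at each crossing of
$\sigma$, we find
\[
\cR^3_\sigma\,U^{\otimes n}\sim U^{\otimes n}\,\cR^M_\sigma ,
\]
where $\cR^M_\sigma$ is the corresponding product of matrices $\cR^M$. It remains to
show that
\[
\cR^M_\sigma X\sim X^\sigma(\cR^1_\sigma\otimes\cR^2_\sigma).
\]
Both sides are products of $R$-matrices performing the same permutation of the $2n$
lines. If the lines are given independent parameters, the two sides are
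proportional by (F2) and Schur's lemma. On neither side does the $k$th green line
cross the $k$th red line. So when we specialize the parameters to
$\kappa^{\mp1}z_k$, every factor still has a nonconstant argument, and stays defined
and invertible. The proportionality therefore survives. The resulting scalar lies
in $\KK$ because the matrix entries do.
\end{proof}

\begin{thm}[Knutson--Zinn-Justin]\label{thm:main}
For a $d$-step flag variety $P_-\backslash G$ with $1\le d\le4$, and strings
$\lambda,\mu$ with the content of $\omega$, one has
\[
S^\lambda S^\mu=\sum_\nu c^{\lambda\mu}_\nu\,S^\nu\qquad\text{in }\Kloc ,
\]
where $\nu$ runs over the strings of the same content.
\end{thm}

\begin{proof}
Fix $\sigma\in\mathcal S_n$. Apply both sides of lemma~\ref{lem:slide} to
$e_{1,\lambda}\otimes e_{2,\mu}$, and take the coefficient of $e_{3,\omega}$. By
lemmas~\ref{lem:single} and~\ref{lem:restrict}, $\cR^a_\sigma e_{a,\lambda}$ is a
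combination of vectors $e_{a,\lambda'}$ of the same content, in which $e_{a,\omega}$
has coefficient $S^\lambda|_\sigma$.

On the left, weight conservation and lemma~\ref{lem:face}(2) give
$\Phi(e_{1,\lambda}\otimes e_{2,\mu})=\sum_\nu c^{\lambda\mu}_\nu e_{3,\nu}$. On the
right, proposition~\ref{prop:frozen}, applied to $\Phi^\sigma$, picks out the
coefficient of $e_{1,\omega}\otimes e_{2,\omega}$. Hence
\[
\sum_\nu c^{\lambda\mu}_\nu\,S^\nu|_\sigma=C_\sigma\,S^\lambda|_\sigma\,S^\mu|_\sigma .
\]
This identity of matrix entries holds for every content, including those with some
$p_i=0$, and $C_\sigma$ does not depend on the content. For
$\lambda=\mu=\omega=0^n$ it reads $1=C_\sigma$. The two sides of the theorem
therefore agree at every fixed point.
\end{proof}

\appendix

\section{The triangular piece}\label{app:U}
The proof above applies to any intertwiner satisfying \eqref{eq:U}. For
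completeness we explain why there is one, without using explicit $R$-matrices. In
each of the four cases, Dorey's rule provides a nonzero intertwiner
$V_1(\kappa^{-1})\otimes V_2(\kappa)\to V_3$; see \cite{CP} for types $A$ and $D$,
and \cite{Oh,OS} for type $E$. It can be normalized as in \eqref{eq:U} by the
following lemma.

\begin{lem}
A nonzero intertwiner $U:M\to V_3$ does not kill $e_{1,0}\otimes e_{2,0}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:move} does not use the normalization of $U$. So by the moves in the
proof of lemma~\ref{lem:one}, it is enough to show that
$U(e_{1,d}\otimes e_{2,d})\ne0$. Note that if $\phi:A\otimes B\to C$ is a nonzero
intertwiner and $A$ is irreducible, then
\begin{equation}\label{eq:nondeg}
\phi(v\otimes B)\ne0\qquad\text{for all }v\ne0,
\end{equation}
because the vectors $v$ with $\phi(v\otimes B)=0$ form a subrepresentation.

Let $L_a\subseteq V_a$ be the representation of the finite quantum group generated
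by the highest weight vector. We claim that the component
$U':L_1\otimes L_2\to L_3$ of $U$ is nonzero. For $d\le3$ we have $U'=U$. For $d=4$,
suppose that $U(L_1\otimes L_2)$ lies in the trivial summand of $V_3$. Choose a root
$\vu$ orthogonal to $\theta$, so that $E_0$ and $F_0$ kill $e_{\pm\vu}$. Then
$U(e_{\vu}\otimes e_{-\vu})$ is killed by all the $E_k$ and $F_k$, and is zero since
$V_3$ is irreducible. By weight conservation, the kernel of
$U(e_{\vu}\otimes\cdot)$ now contains the hyperplane $L_2$. This kernel is stable
under $E_0$ and $F_0$, while $L_2$ is not, as $V_2$ is irreducible. So the kernel is
all of $V_2$, contrary to \eqref{eq:nondeg}.

By \eqref{eq:nondeg} for the finite quantum group,
$\psi=U'(e_{1,d}\otimes\cdot):L_2\to L_3$ is nonzero. It commutes with each $E_k$,
$k\ne0$, up to a power of $q$, so its image contains the highest weight vector of
$L_3$. For $d\le3$ that vector is $e_{3,d}$, and we are done. For $d=4$ we learn that
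$\psi$ is nonzero on the zero weight space of $L_2$, which is spanned by the
$E_ke_{-\alpha_k}$, $k\neq 0$. So $\psi(e_{-\alpha_k})\ne0$ for some $k$, and $k=4$
because $\theta-\alpha_k$ must be a weight. Finally $s_3,s_2,s_1,s_{1'},s_{2'}$ are
moves leading from $(\vf_4,-\alpha_4)$ to $(\vf_4,\vg_4)$.
\end{proof}

\begin{thebibliography}{KKOP20}

\bibitem[Cha02]{Cha}
V.~Chari, \emph{Braid group actions and tensor products},
Int. Math. Res. Not. (2002), 357--382.

\bibitem[CP96]{CP}
V.~Chari and A.~Pressley, \emph{Yangians, integrable quantum systems and Dorey's
rule}, Comm. Math. Phys. \textbf{181} (1996), 265--302.

\bibitem[Dri87]{Dri}
V.~Drinfeld, \emph{Quantum groups}, Proceedings of the International Congress of
Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem[FR92]{FR}
I.~Frenkel and N.~Reshetikhin, \emph{Quantum affine algebras and holonomic
difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

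\bibitem[Jim86]{Jim}
M.~Jimbo, \emph{Quantum $R$ matrix for the generalized Toda system},
Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[Kas02]{Kas}
M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras},
Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem[KKOP20]{KKOP}
M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and
quantum affine algebras}, Compos. Math. \textbf{156} (2020), 1039--1077.

\bibitem[KT03]{KT}
A.~Knutson and T.~Tao, \emph{Puzzles and (equivariant) cohomology of
Grassmannians}, Duke Math. J. \textbf{119} (2003), 221--260.

\bibitem[KZJ26a]{KZJ1}
A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability I:
invariant trilinear forms}, Commun. Amer. Math. Soc. \textbf{6} (2026), 1--67,
arXiv:1706.10019.

\bibitem[KZJ26b]{KZJ2}
A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability II:
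multiplying motivic Segre classes}, Commun. Amer. Math. Soc. \textbf{6} (2026),
68--152, arXiv:2102.00563.

\bibitem[Oh19]{Oh}
S.-j.~Oh, \emph{Auslander--Reiten quiver and representation theories related to
KLR-type Schur--Weyl duality}, Math. Z. \textbf{291} (2019), 499--554.

\bibitem[OS19]{OS}
S.-j.~Oh and T.~Scrimshaw, \emph{Categorical relations between Langlands dual
quantum affine algebras: exceptional cases}, Comm. Math. Phys. \textbf{368}
(2019), 295--367.

\bibitem[ZJ09]{ZJ09}
P.~Zinn-Justin, \emph{Littlewood--Richardson coefficients and integrable tilings},
Electron. J. Combin. \textbf{16} (2009), Research Paper 12.

\bibitem[ZJ20]{ZJ20}
P.~Zinn-Justin, \emph{The trigonometric $E_8$ $R$-matrix},
Lett. Math. Phys. \textbf{110} (2020), 3279--3305.

\end{thebibliography}

\end{document}
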